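# Homology of racks with abelian inner group: complete formulas in rank two, transcendence in higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebed and Szymik computed the homology of permutation racks. We determine the homotopy type of the rack space for all racks with cyclic inner group. We then compute the entire integral homology, torsion included, of every rack with finitely many orbits whose inner group is abelian on two generators. This proves a conjecture of Mukherjee and Przytycki. Finally, for every prime $p$ we construct a finite quandle with abelian inner group whose mod $p$ Poincaré series is transcendental.

## 1. Introduction

A *rack* is a nonempty set $X$ with an operation $\rhd$ whose left translations $L_x=x\rhd-$ are automorphisms. It is a *quandle* if $x\rhd x=x$ for all $x$. The $L_x$ generate the *inner group* $\mathrm{Inn}(X)$, and $r$ denotes the number of its orbits. Rack homology $H_*(X)$ is the homology of the rack space $BX$ [FRS].

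### Previous results

A permutation rack is one in which all $L_x$ coincide. Lebed and Szymik [LS] proved that its homology is free abelian, with Poincaré series
$$\frac{1+t}{1-(r-1)t-r_{\rm fin}t^2},\tag{1}$$
where $r_{\rm fin}$ counts the finite orbits. The homotopy types of $BX$ for trivial and free racks were found in [FRS]. For every finite rack, $H_n(X)$ has rank $r^n$ [EG].

The strongest computations of torsion in all degrees concern connected quandles. Extending work of Clauwens [Cl] and his own, Nosaka [No] gave a homotopy fibre model for their rack spaces. He used it to treat the regular cyclic Alexander quandles and the tetrahedral quandle. Saki and Faghihi [SF] proved that $|\mathrm{Inn}(X)|$ kills the torsion of a finite connected quandle. These results do not reach our setting, since a connected quandle with abelian inner group is a point.

For quandles with abelian inner group, $H_2$ was studied in [MP] and [LM]. Lebed and Mortier ask how the homology in general degree depends on the quandle [LM, Question 1.2]. Mukherjee and Przytycki conjecture the answer for one family with two orbits [MP, Conjecture 3.2].

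### New results

**Theorem 1.** *If $\mathrm{Inn}(X)$ is cyclic, then*
$$BX\simeq S^1\times\Omega\Big(\bigvee_{r-1}S^2\vee\bigvee_{r_{\rm fin}}S^3\Big).$$
*The cardinals $r$ and $r_{\rm fin}$ may be infinite.*

By the Bott–Samelson theorem, this recovers the theorem of Lebed and Szymik and extends it to all racks with cyclic inner group.

Torsion appears at the next step. Let $\beta_n$ be the rank of $H_n(X)$. For a prime power $q>1$, let $\tau_n(q)$ count the finite summands of order divisible by $q$ in the primary cyclic decomposition of $H_n(X)$. Put $\tau_n(0)=0$ and
$$P_q(t)=\sum_n\big(\beta_n+\tau_n(q)+\tau_{n-1}(q)\big)t^n .$$
For finitely generated homology groups, these series determine the groups. For $p$ prime, $P_p$ is the mod $p$ Poincaré series.

Suppose $\mathrm{Inn}(X)$ is abelian on at most two generators and $2\le r<\infty$. (If $r=1$, Theorem 1 applies.) As shown in §2, there is an action of $\mathbb Z^2$ on $X$, and vectors $g_1,\dots,g_r$ generating $\mathbb Z^2$, such that $L_x$ is the action of $g_i$ for $x$ in the $i$th orbit. Let $H_i\le\mathbb Z^2$ be the stabilizer of the points of that orbit. Put
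$$e=\gcd\{\det(g_i,h): 1\le i\le r,\ h\in H_i\}\ge 0,\qquad b(t)=\sum_i(1+t)^{\operatorname{rank}H_i}.$$
Let $m_q$ be the number of finite orbits whose size is not divisible by $q$. As usual, $0$ divides only $0$.

**Theorem 2.** *In this situation every $H_n(X)$ is finitely generated. For $q$ zero or a prime power,*
$$P_q(t)=\begin{cases}\dfrac{(1+t)^2}{(1+t)^2-t\,b(t)}&\text{if }q\nmid e,\\[3mm] \dfrac{1+t}{(1+t)(1+m_qt^2)-t\,b(t)}&\text{if }q\mid e.\end{cases}$$

**Corollary 3.** *Let $X$ as in Theorem 2 be finite, and let $r_q$ count the orbits of size divisible by $q$.*

*(a) The torsion of $H_*(X)$ is killed by $e$, and for each prime power $q\mid e$,*
$$\sum_n\tau_n(q)t^n=\frac{r_qt^2}{(1+t)(1-rt)(1-rt-r_qt^2)}.$$

*(b) If $X$ is a quandle, the series for quandle homology is*
$$P_q^Q=\frac{1+t}{1-(r-1)t-r_qt^2}\quad\text{for }q\mid e.$$
*For $q\nmid e$, replace $r_q$ by $0$. In particular, Conjecture 3.2 of [MP] holds.*

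Rational formulas of this kind cannot exist for all abelian inner groups.

**Theorem 4.** *For every prime $p$ there is a finite quandle $X$, with $\mathrm{Inn}(X)$ an abelian $p$-group on at most $34$ generators, such that $\sum_n\dim H_n(X;\mathbb F_p)\,t^n$ is transcendental over $\mathbb Q(t)$. The same holds for its quandle homology.*

Thus the mod $p$ Betti numbers of a finite quandle, unlike those of a finite group, need not satisfy a linear recurrence with constant coefficients. We do not determine the least number of generators for which this happens.

## 2. The rack space as a homotopy fibre

An *augmentation* of $X$ is an action of a group $G$ on $X$ and a map $\varepsilon:X\to G$ such that $\varepsilon(gx)=g\varepsilon(x)g^{-1}$ and $x\rhd y=\varepsilon(x)y$. It is *generating* if $\varepsilon(X)$ generates $G$. In that case the $G$-orbits are the orbits of the rack.

If $\mathrm{Inn}(X)$ is abelian, then $L_x$ depends only on the orbit of $x$. Suppose it has $d\le r$ generators, with $d$ finite. For finite $r$, Smith normal form shows that the surjection $\mathbb Z^r\to\mathrm{Inn}(X)$ factors through a surjection $\mathbb Z^r\to\mathbb Z^d$. This gives a generating augmentation to $\mathbb Z^d$. For infinite $r$, do this for a sufficiently large finite set of orbits and lift the remaining translations arbitrarily.

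Given an augmentation, choose orbit representatives $x_i$, with stabilizers $H_i$, and put $g_i=\varepsilon(x_i)$. Since $g_i$ centralizes $H_i$, the homomorphism $(h,n)\mapsto hg_i^n$ induces a map $\nu_i:BH_i\times S^1\to BG$. Define
$$A=BG\cup_{\nu}\coprod_i BH_i\times D^2 .$$
If the augmentation is generating, $A$ is simply connected. Write $F(Y\to A)$ for a homotopy fibre.

The next proposition is due to Nosaka for connected quandles [No, Theorem 2.1], and a similar pushout appears in [EVW]. We need it for all racks. Our proof uses the dimension shift of [FRS, Theorem 5.14].

**Proposition 5.** *We have $BX\simeq F(BG\to A)$ and*
$$H_{n+1}(BX)\cong\bigoplus_iH_n\big(F(BH_i\to A)\big)\qquad(n\ge0).\tag{2}$$

*Proof.* For a $G$-set $Z$, let $\mathcal B(Z)$ be the quotient of $\coprod_n(X\times[0,1])^n\times Z$ by two rules. An entry $(x,0)$ may be deleted. An entry $(x,1)$ may be deleted if $\varepsilon(x)$ is applied to all later elements of $X$ and $Z$.

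Then $\mathcal B(\mathrm{pt})=BX$, and $\mathcal B(G)\to BX$ is a principal $G$-bundle. Let $\kappa:BX\to BG$ classify it. The covering $\mathcal B(Z)$ is the pullback of $\mathcal E(Z)=EG\times_GZ$ along $\kappa$, and $\mathcal E(X)=\coprod BH_i$.

Define $\mu:\mathcal B(X)\times S^1\to BX$ by $((w;x),\theta)\mapsto(w,(x,\theta))$, and consider
$$\begin{array}{ccccc}BX&\xleftarrow{\ \mu\ }&\mathcal B(X)\times S^1&\longrightarrow&\mathcal B(X)\times D^2\\ \downarrow&&\downarrow&&\downarrow\\ BG&\xleftarrow{\ \nu\ }&\mathcal E(X)\times S^1&\longrightarrow&\mathcal E(X)\times D^2.\end{array}$$
The map $((w;x,g),\theta)\mapsto(w,(x,\theta);g)$ identifies $\mu^*\mathcal B(G)$ with the mapping torus of an automorphism of the principal bundle $\mathcal B(X\times G)\to\mathcal B(X)$. This automorphism is induced by $(x,g)\mapsto(x,\varepsilon(x)g)$. The same formula defines an automorphism of $\mathcal E(X\times G)$, whose mapping torus is classified by $\nu$ for a suitable orientation of $S^1$.

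So the left square commutes up to a homotopy that is constant at $\theta=0$. At $\theta=0$ it is a pullback of coverings. Hence the left square induces equivalences on vertical homotopy fibres, and is a homotopy pullback. The right square clearly is one too.

By Mather's first cube theorem [Ma], $BX$ is the homotopy pullback of $BG\to A\leftarrow C$, where $C$ is the pushout of the top row. The space $C$ is obtained from $BX$ by attaching one $(n+2)$-cell for each $(n+1)$-cell $(x_1,\dots,x_n,x)$. The boundary of the new cell is $\pm(x_1,\dots,x_n,x)$ plus new cells. So $C$ is acyclic. Each $1$-cell bounds a new disc, so $C$ is also simply connected, and hence contractible.

This proves the first claim and identifies $\mathcal B(X)$ with $\coprod F(BH_i\to A)$. The exact sequence of $(C,BX)$ gives (2), with any coefficients. ∎

When $G$ is free abelian, the exact sequence of $(A,BG)$ reads
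$$\cdots\to\bigoplus_i\Lambda^{n-1}H_i\xrightarrow{\ \wedge g_i\ }\Lambda^nG\to H_n(A)\to\bigoplus_i\Lambda^{n-2}H_i\to\cdots.\tag{3}$$

**Proof of Theorem 1.** Take a generating augmentation to $G=\mathbb Z$. By (3), $H_2(A)$ and $H_3(A)$ are free of ranks $r-1$ and $r_{\rm fin}$, and the higher groups vanish. Since $A$ is simply connected, its Hurewicz maps in degrees $2$ and $3$ are onto. By Whitehead's theorem, $A$ is the stated wedge of spheres. The map $BG=S^1\to A$ is null-homotopic, so its fibre is $S^1\times\Omega A$. ∎

## 3. Rank two

Let $G=\mathbb Z^2$. If the $i$th orbit is finite, let $n_i$ be its size.

### 3.1. A small model

By (3),
$$H_2(A)=(\mathbb Z/e)\,c\oplus U,$$
where $c$ is the image of the fundamental class of $BG$. The group $U$ maps isomorphically onto $\ker(\mathbb Z^r\to G)$, and we identify it with this direct summand of $\mathbb Z^r$.

The group $H_3(A)$ is free. Its rank is $\sum\operatorname{rank}H_i$ if $e=0$, and one less otherwise. The group $H_4(A)$ is free on classes $w_i$ corresponding to $BH_i\times D^2$, one for each finite orbit. There is no higher homology.

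Replace $A$ by a complex with the following cells in positive dimensions [Ha, §4.C]:

- $2$-cells for $c$ and for a basis of $U$;
- if $e\ne0$, a $3$-cell $v$ attached to $c$ with degree $e$ (we keep $c$ and $v$ even if $e=1$);
- trivially attached $3$-cells for a basis of $H_3(A)$;
- $4$-cells $w_i$ with zero cellular boundary.

By the relative Hurewicz theorem, the $4$-cells can be attached to the $2$-skeleton.

The Adams–Hilton model [AH] is a tensor algebra $\mathcal A=T(V)$ with a multiplicative quasi-isomorphism to $C_*(\Omega A)$. It has a generator of degree $n-1$ for each of these $n$-cells, so $V$ has Hilbert series
$$V(t)=t\,b(t)-t.$$
We have $dv=ec$ and $dw_i\in V_1\otimes V_1$, and the other generators are cycles. A Hopf map contributes $x\otimes x$ to $dw_i$, and a Whitehead product contributes $x\otimes y+y\otimes x$. Thus $dw_i$ is a symmetric tensor. With suitable signs for the generators,
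$$(\alpha\otimes\alpha')(dw_i)=\langle\alpha\smile\alpha',w_i\rangle$$
for classes $\alpha,\alpha'$ of degree $2$ with coefficients in $\mathbb Z$ or $\mathbb Z/m$.

**Lemma 6.** *The rack complex of $X$ is quasi-isomorphic to $\mathcal A/c\mathcal A\oplus\mathcal A[1]\oplus\mathcal A[1]$, where $[1]$ raises degrees by one.*

*Proof.* The map from the torus $BG$ to $A$ is homotopic to the collapse onto $S^2$ followed by $c$. Its fibre is therefore obtained from $(S^1\vee S^1)\times\Omega A$ by attaching $D^2\times\Omega A$, equivariantly for the right action of $\Omega A$. The attaching circle has class $(0,\pm c)$ in $H_1(S^1\vee S^1)\oplus H_1(\Omega A)$.

So the chains of the fibre are equivalent to the sum of $\mathcal A[1]^{\oplus2}$ and the cone of left multiplication $c:\mathcal A[1]\to\mathcal A$. This multiplication is injective, so its cone is equivalent to its cokernel. ∎

In particular, the homology is finitely generated in each degree. Let $\mathbf e_i$ denote the standard basis of $\mathbb Z^r$.

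**Lemma 7.** *We have $dw_i=y_ic+cy_i+\lambda_ic^2$, where $y_i\in U$ satisfies $y_i\equiv n_i\mathbf e_i \pmod e$, and $\gcd(n_i,e)$ divides $\lambda_i$.*

*Proof.* Let $\theta_l\in H^2(A)$ come from the Thom class of $BH_l\times(D^2,S^1)$. It vanishes on $c$ and is the $l$th coordinate on $U$. All products $\theta_l\theta_m$ vanish, since the disc bundles are trivial and have disjoint interiors. So $dw_i$ has no component in $U\otimes U$.

Let $c^*\in H^2(A;\mathbb Z/e)$ be $1$ on $c$ and $0$ on $U$. The core torus $BH_i$ has class $n_ic$. Hence
$$\theta_l(y_i)\equiv\langle\theta_lc^*,w_i\rangle=\delta_{li}n_i\pmod e.$$

Finally put $m=\gcd(n_i,e)$ and $G'=H_i+\mathbb Zg_i$. The index of $G'$ is divisible by $m$, because $\Lambda^2G'$ is generated by $\Lambda^2H_i$ and $g_i\wedge H_i$. The space $A'=BG'\cup(BH_i\times D^2)$ maps to $A$, and $w_i$ lifts to $H_4(A')$ since $H_3(BG')=0$. Modulo $m$, the class $c^*$ vanishes on $BG'$. Its pullback to $A'$ is therefore a multiple of the Thom class, and has square zero. Thus $m\mid\lambda_i$. ∎

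### 3.2. Splitting the model

By Lemma 7, there is a linear map $\delta:\mathbb Z^r\to\mathbb Z$ with $n_i\delta(\mathbf e_i)\equiv\lambda_i\pmod e$ for all finite orbits. For $u\in U$, put
$$\rho(u)=uc+cu+\delta(u)c^2,\qquad \eta(u)=vu-uv+\delta(u)vc.$$
If $e=0$, omit everything involving $v$, here and below. We have
$$d(vc)=ec^2,\qquad d\eta(u)=e\rho(u).$$
After adding a multiple of $vc$ to each $w_i$, we may assume $dw_i=\rho(y_i)$.

Now localize at a prime $p$, and let $q$ be $0$ or a power of $p$. Put the linear map $w_i\mapsto y_i$ into Smith normal form. Then each new generator $w_j$ is a cycle or satisfies $dw_j=k_j\rho(u_j)$, where the $u_j$ are part of a basis of $U$. If $e\mid k_j$, subtracting a multiple of $\eta(u_j)$ makes $w_j$ a cycle.

We are left with generators $w_1,\dots,w_s$ such that
$$dw_j=k_j\rho_j,\qquad\rho_j=\rho(u_j),\qquad 0\ne k_j\mid e,$$
and all other generators of degree $3$ are cycles. Moreover,
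$$\#\{j\le s:q\nmid k_j\}=m_q\quad\text{if }q\mid e.\tag{4}$$
Indeed, by Lemma 7 both sides count the minimal generators of the span of the $y_i$ in $U/qU$.

If $e\neq0$, define the cycles
$$\sigma_j=(e/k_j)w_j-\eta(u_j)\qquad(j\le s).$$
Order words of a given degree lexicographically, with the $u_j$ as the largest letters. Then $\rho_j$ and $\sigma_j$ have leading words $u_jc$ and $u_jv$, with coefficient $1$.

Enlarge the alphabet by the symbols $\rho_j$ and $\sigma_j$. Call a word *admissible* if it contains no $u_jc$ or $u_jv$ with $j\le s$. Occurrences of these pairs cannot overlap. So taking leading words is a bijection from admissible words to words in the original alphabet. By unitriangularity, the admissible words form a basis of $\mathcal A$.

Group the enlarged alphabet into small complexes, called *blocks*:
$$M=(v\mapsto ec),\qquad M_j=(w_j\mapsto k_j\rho_j),$$
and one block of rank one for each remaining letter. If $e=0$, the block $M$ is spanned by $c$. The differential acts within blocks, and admissibility depends only on the sequence of blocks. This proves:

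**Lemma 8.** *The complex $\mathcal A_{(p)}$ is the direct sum of the tensor products of all sequences of blocks in which no $u_j$, $j\le s$, is immediately followed by $M$.*

### 3.3. Proof of Theorem 2

The series $P_q$ is defined for any nonnegatively graded complex of finitely generated free $\mathbb Z_{(p)}$-modules. A rank one complex in degree $n$ contributes $t^n$. A two-term complex with differential $k\neq0$, in degrees $n+1$ and $n$, contributes $t^n+t^{n+1}$ if $q\mid k$, and $0$ otherwise. The series is additive, and multiplicative under tensor products by the Künneth formula.

Let $L$ be the sum of the series of all blocks, and put $\pi=P_q(M)$. Since forbidden pairs cannot overlap, inclusion–exclusion and Lemma 8 give
$$h:=P_q(\mathcal A)=\frac1{1-L+st\pi}.$$
The sequences beginning with $M$ form a summand $M\otimes\mathcal A$, which contains $c\mathcal A$. Hence
$$P_q(\mathcal A/c\mathcal A)=(1-\pi+t^2)h,$$
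where the term $t^2$ is omitted if $e=0$.

*Suppose $q\nmid e$.* Then $e\neq 0$, and $M$ and all $M_j$ contribute $0$. Each $\sigma_j$ has the same degree as $w_j$, so $L=V(t)-t-t^2$. Thus
$$h^{-1}=(1+t)^2-t\,b(t).$$
Lemma 6 gives $P_q=(1+t^2)h+2th=(1+t)^2h$.

*Suppose $q\mid e$.* If $e\ne0$, then $\pi=t+t^2$, and (4) gives
$$L=V(t)+(s-m_q)(t^2+t^3).$$
If $e=0$, then $\pi=t$, and $L$ is smaller by $st^3$ because the $\sigma_j$ are absent. In both cases
$$h^{-1}=1-V(t)+m_q(t^2+t^3)=(1+t)(1+m_qt^2)-t\,b(t).$$
Lemma 6 gives $P_q=(1-t)h+2th=(1+t)h$. ∎

### 3.4. Proof of Corollary 3

For finite $X$ we have $e\ne0$, $b=r(1+t)^2$ and $m_q=r-r_q$. So $P_q=1/(1-rt-r_qt^2)$ if $q\mid e$, and $P_q=1/(1-rt)$ otherwise. Computing $(P_q-P_0)/(1+t)$ gives (a).

For a quandle and $n\ge1$, the Künneth formula of Przytycki and Putyra [PP], as stated in [MP, Theorem 2.3], is
$$H_n\cong H_n^Q\oplus\bigoplus_{\substack{i+j=n-1\\ j\ge1}}H_i\otimes H_j^Q\oplus\bigoplus_{\substack{i+j=n-2\\ j\ge1}}\operatorname{Tor}(H_i,H_j^Q).$$
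With the convention $H_0^Q=\mathbb Z$, it gives
$$P_q=P_q^Q+tP_q\,(P_q^Q-1).\tag{5}$$
Solving for $P^Q_q$ yields the formula in (b).

The conjecture concerns the quandle $GQ(o\,|\,o)$. It consists of two copies of $\mathbb Z/o$, each acting trivially on itself and by $+1$ on the other. Here $e=o$, and $r=r_q=2$ for $q\mid o$. Thus $P_q^Q=1/(1-2t)$ for $q\mid o$, while $P_0^Q=(1+t)/(1-t)$. For $n\ge1$ we obtain
$$H_n^Q\cong\mathbb Z^2\oplus(\mathbb Z/o)^{c_n},\qquad c_0=0,\quad c_n+c_{n-1}=2^n-2 .$$
Hence $c_{2n}=2(4^n-1)/3$ and $c_{2n+1}=4(4^n-1)/3$, as conjectured. ∎

As a check, (b) gives the following groups. They agree with the machine computations in [LN, Table 1].

| Quandle | $e$ | $r=r_e$ | $H_2^Q$ | $H_3^Q$ |
|---|---|---|---|---|
| dihedral $R_4$ | 2 | 2 | $\mathbb Z^2\oplus(\mathbb Z/2)^2$ | $\mathbb Z^2\oplus(\mathbb Z/2)^4$ |
| Alexander $\mathbb Z/8$, multiplier 5 | 2 | 4 | $\mathbb Z^{12}\oplus(\mathbb Z/2)^4$ | $\mathbb Z^{36}\oplus(\mathbb Z/2)^{24}$ |
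| Alexander $\mathbb Z/9$, multiplier 4 | 3 | 3 | $\mathbb Z^6\oplus(\mathbb Z/3)^3$ | $\mathbb Z^{12}\oplus(\mathbb Z/3)^{12}$ |

## 4. A transcendental Poincaré series

Irrational Poincaré series of loop spaces go back to Anick [An]. Tensor products of two free algebras are a known source of such examples; see Roos [Ro]. We write down a matrix over such a product whose kernel counts necklaces, and then realize it in the homology of a finite quandle.

In this section $P(Y)$ is the mod $p$ Poincaré series of a space $Y$. Loop space homology has coefficients in $\mathbb F_p$.

### 4.1. The matrix

Let $E$ and $E'$ be free abelian on the letters $a,b,\#$ and $a',b',\#'$, respectively. Introduce four *states* $\langle x\rangle$ and $[x]$, for $x\in\{a,b\}$. Introduce thirteen *rules*: a null rule, equal to $0$, and the twelve expressions
$$y'\langle x\rangle-x\langle y\rangle,\qquad y'[x]-y[x],\qquad \#\big(\langle x\rangle-[x]\big),\qquad \#'\big(\langle x\rangle-[x]\big),\tag{6}$$
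where $x,y\in\{a,b\}$.

Let $G=\mathbb Z^{17}$ have a basis $(e_i)$ indexed by the states and rules, and put $\mathbb T=BG$. Define an alternating matrix $(m_{il})$ with entries in $E\oplus E'$ as follows. If $i$ is a rule and $l$ is a state, then $m_{il}=-m_{li}$ is the coefficient of $l$ in $i$. All other entries are zero.

Let $\omega$ generate $\Lambda^{17}G$, and let $\iota_i$ be contraction with $e_i^*$. Put $\xi_i=\iota_i\omega$ and $\xi_{il}=\iota_l\iota_i\omega$. Define
$$(\chi,\chi'):\Lambda^{15}G\to E\oplus E',\qquad \xi_{il}\mapsto m_{il}.$$
This map is onto, since each letter occurs, up to sign, as an entry.

**Lemma 9.** *The kernel of $\chi$ is generated by finitely many subgroups $\Lambda^{15}W$, where $W\le G$ is a direct summand of rank $15$. The same holds for $\chi'$.*

*Proof.* Identify $\Lambda^{15}G$ with $\Lambda^2G^*$. A decomposable element is a multiple of a generator of some $\Lambda^{15}W$. Since $E$ is torsion-free, it suffices to show that $\ker\chi$ equals the subgroup $N$ generated by its decomposable elements.

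The element $e_i^*\wedge e_l^*$ lies in $N$ if $i,l$ are both states, or both rules, or if $i$ is a rule with no unprimed part. The unprimed part of any other rule $i$ is $\ell_iv_i$, where $\ell_i$ is a letter and $v_i$ is an integer combination of states. For a functional $\alpha$ on the states,
$$\chi(e_i^*\wedge\alpha)=\alpha(v_i)\ell_i.$$

By inspection of (6), the $v_i$ belonging to a fixed letter $\ell$ are part of a basis of $\mathbb Z^4$. Choose a functional $\alpha_\ell$ equal to $1$ on all of them. Modulo $N$, we have $e_i^*\wedge\alpha\equiv\alpha(v_i)\,e_i^*\wedge\alpha_{\ell_i}$. Also $(e_i^*-e_j^*)\wedge\alpha_\ell\in N$ whenever $\ell_i=\ell_j=\ell$. So $\Lambda^2G^*/N$ is generated by three elements that map to a basis of $E$. Hence $N=\ker\chi$. The proof for $\chi'$ is the same. ∎

### 4.2. Two auxiliary quandles

The quotient $\mathbb T/\mathbb T^{(14)}$ is a wedge of spheres. Indeed, its homology is stably spherical because $\Sigma\mathbb T$ is a wedge of spheres, and dimensions $15$ to $17$ lie in the stable range.

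Choose the $15$-spheres so that some of them form a basis of $\ker\chi$, and collapse those. This gives a wedge of spheres $S_1$ and a map $\mathbb T\to S_1$. The map induces $\chi$ on $H_{15}$ and isomorphisms on $H_{16}$ and $H_{17}$.

The algebra $R_1=H_*(\Omega S_1)$ is free on the following generators: $a,b,\#$ in degree $14$; seventeen elements $f_i$ in degree $15$, corresponding to the $\xi_i$; and one element in degree $16$. Define $S_2$ and $R_2$ in the same way from $\chi'$, with primed generators.

List the subgroups $W$ from Lemma 9 for $\chi$, together with all nonzero coordinate subgroups of $G$ of rank at most $14$. Choose a primitive vector $g_W$ in each. Put
$$X_1=\coprod_WG/(W+pG),$$
with $\varepsilon=g_W$ on the orbit indexed by $W$. This is a finite quandle with a generating augmentation. Let $A_1$ be its pushout from §2. Define $X_2$ and $A_2$ from $\chi'$.

**Lemma 10.** *The map $\mathbb T\to A_1$ factors up to homotopy through $\mathbb T\to S_1$, in such a way that $R_1\to H_*(\Omega A_1)$ is injective. The same holds for $A_2$.*

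*Proof.* The map is null-homotopic on $\mathbb T^{(1)}$. Suppose it is null-homotopic on $\mathbb T^{(j-1)}$, where $2\le j\le15$. It then factors through $\mathbb T/\mathbb T^{(j-1)}$, which gives a homomorphism $\alpha:\Lambda^jG\to\pi_j(A_1)$.

Let $W=W'\oplus\mathbb Zg_W$ be a listed subgroup of rank $j$. The map $BW=BW'\times S^1\to A_1$ extends over $BW'\times D^2$. So it factors up to homotopy through $BW'\to\mathbb T\to A_1$, which is null-homotopic because $BW'$ has dimension $j-1$.

On the other hand, $BW\to A_1$ is homotopic to the collapse $BW\to S^j$ followed by $\alpha[BW]$. The attaching map of the top cell of a torus suspends to zero. The Puppe sequence therefore gives $\alpha[BW]=0$.

For $j\le14$ this shows that $\alpha=0$, which continues the induction. For $j=15$ it shows that $\alpha$ kills $\ker\chi$, which gives the factorization.

By (3) with mod $p$ coefficients, the kernel of $H_j(\mathbb T;\mathbb F_p)\to H_j(A_1;\mathbb F_p)$ is $\ker\chi\otimes\mathbb F_p$ for $j=15$, and zero for $j>15$. So $S_1\to A_1$ is injective in mod $p$ homology, and so is $S_1\to A_1/A_1^{(14)}$.

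The last space is $14$-connected of dimension at most $19$, hence is a suspension. By Bott–Samelson its loop homology is a tensor algebra. The map from $R_1$ to this algebra is injective on indecomposables, and is therefore injective. ∎

By Milnor–Moore [MM], a connected Hopf algebra is free over any sub-Hopf algebra. So $H_*(\Omega A_j)$ is free over $R_j$. For a map $Y\to S_j$, the Eilenberg–Moore spectral sequence
$$\operatorname{Tor}^{R_j}\big(H_*(\Omega A_j),H_*(F(Y\to S_j))\big)\Rightarrow H_*(F(Y\to A_j))$$
therefore collapses. Putting $\Phi_j=P(\Omega A_j)/P(\Omega S_j)$, we get
$$P(F(Y\to A_j))=\Phi_j\,P(F(Y\to S_j)).\tag{7}$$
The same argument applies to $S_1\times S_2\to A_1\times A_2$, with factor $\Phi_1\Phi_2$.

### 4.3. Fibres of maps from tori

Let $S$ be $S_1$, $S_2$ or $S_1\times S_2$, and put $R=H_*(\Omega S)$. Choosing cycles for the free generators, and using the shuffle map for the product, gives a multiplicative quasi-isomorphism $R\to C_*(\Omega S;\mathbb F_p)$.

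Represent $S$ by its $1$-reduced singular complex. The cobar construction on $C_*(S)$ is free, so it admits a quasi-isomorphism to $R$ inducing the identity in homology. This is a twisting cochain $\tau$ with components $\tau_j\in C^{j+1}(S;R_j)$. By Brown's theorem [Br], for a simplicial map $f:Y\to S$ the twisted tensor product $R\otimes_{f^*\tau}C_*(Y)$ computes $H_*(F(f);\mathbb F_p)$.

Since $R_j=0$ for $0<j<14$, the components $\tau_j$ with $j<28$ are cocycles. They identify $H_{j+1}(S;\mathbb F_p)$ with the generators of $R$ in degree $j$.

Let $Y$ be a $17$-torus, and contract its chains onto its homology. The homological perturbation lemma gives the complex $R\otimes H_*(Y;\mathbb F_p)$ with the left $R$-linear differential
$$D\xi=\sum\pm\,\tau(f_*\xi')\otimes\xi''.\tag{8}$$
Here $\sum\xi'\otimes\xi''$ is the coproduct of $\xi$, and the signs depend only on degrees. All further perturbation terms lower the degree in $H_*(Y)$ by at least $29$, so they vanish.

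**Lemma 11.** *The series $\Phi_j$ and $P(BX_j)$ are rational for $j=1,2$.*

*Proof.* Take $S=S_j$. The image of $D$ is a finitely generated graded submodule of a free module over a free algebra. It is therefore free, and has a rational Hilbert series. So $P(F(f))$ is rational for every map $f$ from a $17$-torus to $S_j$. All stabilizers $H_i$ of $X_j$ have rank $17$, and (2) and (7) give
$$\Phi_j\Big(P(F(\mathbb T\to S_j))-t\sum_iP(F(BH_i\to S_j))\Big)=1.$$
Thus $\Phi_j$ is rational. By (7), so is $P(BX_j)$. ∎

**Lemma 12.** *Let $\psi$ and $\psi_0$ be the self-maps of $B(G\times G)$ induced by $(g,h)\mapsto(g,ph)$ and $(g,h)\mapsto(g,0)$. For every $f:B(G\times G)\to S$,*
$$P(F(f\psi^{34}))=P(F(f\psi_0)).$$

*Proof.* Use the nerve as a model, and put $\tau^0=\psi_0^*f^*\tau$. We have $\psi\psi_0=\psi_0\psi=\psi_0^2=\psi_0$. Also $\psi^*=\psi_0^*$ on mod $p$ cohomology, since that ring is generated in degree one.

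Let $\sigma$ be a twisting cochain with $\psi_0^*\sigma=\tau^0$ that agrees with $\tau^0$ in components below $j$. The twisting equation shows that $z=\sigma_j-\tau^0_j$ is a cocycle, and $\psi_0^*z=0$. Hence $\psi^*z=\delta\eta$ for some $j$-cochain $\eta$ with values in $R_j$. Replacing $\eta$ by $\eta-\psi_0^*\eta$, we may assume $\psi_0^*\eta=0$.

A gauge transformation of $\psi^*\sigma$ by $1\pm\eta$ now agrees with $\tau^0$ through component $j$. It still pulls back to $\tau^0$ under $\psi_0$.

Start with $\sigma=f^*\tau$ and $j=1$, and iterate. For $j>34$ the class of $z$ is already zero, so no further pullback by $\psi$ is needed. The gauge transformations converge degreewise. Thus $(f\psi^{34})^*\tau$ and $\tau^0$ are gauge equivalent, and their twisted tensor products are isomorphic. ∎

### 4.4. Counting necklaces

**Proposition 13.** *The series $\Theta=P(F(\mathbb T\to S_1\times S_2))$, for the diagonal map, is transcendental.*

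*Proof.* We compute the kernel of the differential (8) on $R\otimes\Lambda G$, where $R=R_1\otimes R_2$. This algebra has no zero divisors, as one sees from leading words.

**Step 1: the equations for a cycle.** The differential vanishes on $R\otimes\Lambda^{\le14}G$. It maps $R\otimes\Lambda^{15}G$ onto the left ideal
$$J=R_1E\otimes R_2+R_1\otimes R_2E'.$$
Consider a homogeneous element $z\omega+\sum_iz_i\xi_i+\zeta$, with $z,z_i\in R$ and $\zeta\in R\otimes\Lambda^{15}G$. The $\Lambda^2$-component of its boundary has coefficients $\pm zm_{il}$, so a cycle has $z=0$. The $\Lambda^1$- and $\Lambda^0$-components then show that $(z_i)$ extends to a cycle exactly when
$$\sum_iz_im_{il}=0\ \text{ for all }l,\qquad\text{and}\qquad\sum_iz_i(f_i+f_i')\in J.\tag{9}$$

**Step 2: the first condition in (9).** Taking $l$ to be the rule $y'[x]-y[x]$ gives $z_{[x]}=0$. The rule $\#(\langle x\rangle-[x])$ then gives $z_{\langle x\rangle}=0$. What remains says that $(z_i)$ is a linear relation among the thirteen rules in the free $R$-module on the states.

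This module has a basis of elements $(w\otimes w')s$, where $w,w'$ are words and $s$ is a state. Display such an element as $w$, then $s$, then $w'$ reversed and without primes. The letters in (6) have even degree, so multiplication by them introduces no signs. Each multiple of a non-null rule by $w\otimes w'$ is thus a difference of two basis elements. We regard it as an edge of a graph. The four kinds of edges are
$$\begin{aligned}\cdots\langle x\rangle y\cdots&\ \sim\ \cdots x\langle y\rangle\cdots,&\qquad \cdots[x]y\cdots&\ \sim\ \cdots y[x]\cdots,\\ \cdots\#\langle x\rangle\cdots&\ \sim\ \cdots\#[x]\cdots,&\cdots\langle x\rangle\#\cdots&\ \sim\ \cdots[x]\#\cdots.\end{aligned}$$
The relations among the twelve non-null rules form the cycle space of this graph.

Each vertex has one edge for each side on which the state is adjacent to $a$, $b$ or $\#$. The components are finite, so they are paths or circles. A component is a circle exactly when the maximal string of $a$'s and $b$'s around the state is bounded by $\#$ on both sides.

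Start at $\#\langle x_1\rangle x_2\cdots x_\ell\#$. The state moves right to $\#x_1\cdots x_{\ell-1}\langle x_\ell\rangle\#$ and changes to $[x_\ell]$. It then moves left and changes again, reaching $\#\langle x_\ell\rangle x_1\cdots x_{\ell-1}\#$. So one round rotates the word. The circles therefore correspond to binary necklaces of length $\ell\ge1$, together with arbitrary words outside the two markers.

Count the null rule as the necklace of length $0$. The solutions of the first condition in (9) then form a free left $R$-module with one generator for each necklace.

Let $N_\ell$ be the number of necklaces of length $\ell$. Let $\Gamma$ be the vector space on all necklaces, with length $\ell$ in degree $14\ell+15$. Its Hilbert series is
$$\gamma=t^{15}\sum_{\ell\ge0}N_\ell t^{14\ell}.$$

**Step 3: the second condition in (9).** This condition is the vanishing of a degree-preserving $R$-linear map $\varphi:R\otimes\Gamma\to R/J$.

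In the generator for a necklace $\nu$, a term $(w\otimes w')f_i$ lies in $J$ unless $w'$ is empty. For $\ell\ge1$, the word $w'$ is empty only at the turns at the right marker. The symmetric statement holds for $f_i'$. Hence
$$\varphi(\nu)=\varphi_1(\nu)\otimes1+1\otimes\varphi_2(\nu),\qquad \varphi_1(\nu)=\sum_{x_1\cdots x_\ell\in\nu}\pm\,\#x_1\cdots x_{\ell-1}f_{i(x_\ell)},$$
where $i(x)$ is the rule $\#'(\langle x\rangle-[x])$. For the empty necklace, $\varphi_1(\nu)$ is the generator $f_i$ of the null rule. The formula for $\varphi_2$ is the mirror image.

The words occurring in the various $\varphi_1(\nu)$ are distinct, none is a suffix of another, and all end in some $f_i$. So $R_1\otimes\Gamma\to R_1$ is injective, and its image meets $R_1E$ trivially. Choose a graded complement $K_1$, so that
$$R_1=R_1E\oplus K_1\oplus R_1\varphi_1(\Gamma).$$
By induction on degree, multiplication gives $R_1\cong(R_1E\oplus K_1)\otimes T(\Gamma)$. Likewise $R_2\cong(R_2E'\oplus K_2)\otimes T(\Gamma)$.

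In $T(\Gamma)\otimes T(\Gamma)$, left multiples of the elements $\nu\otimes1+1\otimes\nu$ move one letter across the tensor sign, up to sign. Each of $T(\Gamma)\otimes1$ and $1\otimes T(\Gamma)$ therefore maps isomorphically to the quotient by these relations. In the corresponding quotient of $R$, the image of $J$ consists exactly of the summands with a factor $R_1E$ or $R_2E'$. Consequently
$$\operatorname{coker}\varphi\cong K_1\otimes K_2\otimes T(\Gamma).$$

Let $h$ be the rational Hilbert series of $R_1$ and $R_2$, and put $u=3t^{14}$. Then $K_j$ has series $h(1-u-\gamma)$, and $R/J$ has series $h^2(1-u)^2$. So $\ker\varphi$ has series
$$h^2\gamma-h^2(1-u)^2+\frac{h^2(1-u-\gamma)^2}{1-\gamma}=\frac{h^2u^2\gamma}{1-\gamma}.$$

**Step 4: transcendence.** By Step 1, the series of $\ker D$ is $t$ times this last series, plus a rational function. Therefore
$$\Theta=(\text{a rational function})+(1+t)\frac{h^2u^2\gamma}{1-\gamma}.$$
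Burnside's lemma gives $N_\ell=2^\ell/\ell+O(2^{\ell/2})$. So $\sum N_\ell z^\ell$ equals $-\log(1-2z)$ plus a function holomorphic for $|z|<2^{-1/2}$. It has infinite monodromy around $z=1/2$, and so is not algebraic. Hence $\gamma$ and $\Theta$ are transcendental. ∎

### 4.5. Proof of Theorem 4

Put $H=\{(g,g+p^{34}h):g,h\in G\}\le G\times G$ and
$$X=X_1\sqcup X_2\sqcup(G\times G)/H.$$
The group $G\times G$ acts on $X_j$ through its $j$th factor. Define $\varepsilon$ on $X_j$ using the inclusion of that factor, and put $\varepsilon=0$ on the last orbit. Then $X$ is a finite quandle, and its inner group is a $p$-group quotient of $\mathbb Z^{34}$. Its pushout is
$$A=\big((A_1\times\mathbb T)\cup_{\mathbb T\times\mathbb T}(\mathbb T\times A_2)\big)\cup(BH\times D^2).$$
The last piece is attached through the projection $BH\times S^1\to BH$. The inclusion of the first part into $A_1\times A_2$ therefore extends to $A$.

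Let $\Psi=F(A\to A_1\times A_2)$ and $Y=F(BH\to A_1\times A_2)$. Homotopy fibres commute with homotopy pushouts over a fixed base [Ma]. By Proposition 5, the first part of $A$ contributes the join $BX_1*BX_2$ to $\Psi$. The last piece attaches $Y\times D^2$ by a map that factors through the inclusion $BX_1\times BX_2\to BX_1*BX_2$. This inclusion is null-homotopic. Hence
$$\Psi\simeq\Sigma(BX_1\wedge BX_2)\vee\Sigma^2(Y_+),$$
and the map $BX_1\times BX_2\to\Psi$ is null-homotopic.

The fibre of this last map is $F(\mathbb T\times\mathbb T\to A)\simeq BX$. So $BX\simeq BX_1\times BX_2\times\Omega\Psi$, and Bott–Samelson gives
$$P(BX)=\frac{P(BX_1)\,P(BX_2)}{1-(P(BX_1)-1)(P(BX_2)-1)-t\,P(Y)}.\tag{10}$$

Let $f:B(G\times G)\to S_1\times S_2$ be induced by $(g,h)\mapsto(g,g+h)$, followed by the maps $\mathbb T\to S_j$. Then $f\psi^{34}$ is the map $BH\to S_1\times S_2$. The fibre of $f\psi_0$ is the product of $\mathbb T$ with the fibre in Proposition 13. By (7) and Lemma 12,
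$$P(Y)=\Phi_1\Phi_2\,(1+t)^{17}\,\Theta .$$

By Lemma 11 and (10), $\Theta$ lies in the field $\mathbb Q(t,P(BX))$. Proposition 13 now shows that $P(BX)$ is transcendental. By (5), so is the series for quandle homology. ∎
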